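# Side-induced eigenvalues of the magnetic Neumann Laplacian in domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Neumann Laplacian with a constant magnetic field $B\to\infty$ in a curvilinear polygon. Finitely many eigenvalues are produced by the corners. We show that the following ones are governed by a Schrödinger operator on the sides with Dirichlet conditions at the vertices, provided that the angles are non-resonant. All right, obtuse and reflex angles are proved to be non-resonant, and the resonant angles form a sequence tending to zero. For polygons with straight sides and arbitrary angles, every eigenvalue beyond the corner-induced ones is determined up to $o(1)$.

## 1. Introduction

### 1.1. Motivation

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and $A(x):=\frac12(-x_2,x_1)$. For $B>0$, the magnetic Neumann Laplacian $H_B$ is the self-adjoint operator in $L^2(\Omega)$ with the quadratic form
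$$\int_\Omega|(\nabla-iBA)u|^2\,dx,\qquad u\in H^1(\Omega).$$
The behavior of its eigenvalues $E_n(H_B)$ for large $B$ governs the onset of superconductivity, see [FH10].

The case of smooth $\Omega$ is well understood. Helffer and Morame [HM] proved that
$$E_1(H_B)=\Theta_0B-C_1\kappa_*\sqrt B+o(\sqrt B),$$
where $\Theta_0\approx0.59$ is the de Gennes constant, $C_1\approx0.254$, and $\kappa_*$ is the maximal curvature of $\partial\Omega$. Fournais and Helffer [FH06] expanded every $E_n(H_B)$ when the curvature has a unique non-degenerate maximum. A uniform description by an effective operator on the boundary is given in [FLRV].

Domains with corners were studied by Bonnaillie [B05] and by Bonnaillie-Noël and Dauge [BD], see also the computations in [BDMV]. Each eigenvalue $\mathcal E<\Theta_0$ of the model operator in a tangent sector produces an eigenvalue $\mathcal EB+o(B)$ of $H_B$, for which [BD] gives a full expansion. Kachmar and Sundqvist [KS] recently showed that every convex corner contributes such an eigenvalue. For the remaining, *side-induced*, eigenvalues we know of no result beyond the leading term $\Theta_0B$ with remainder bounds. This includes the fifth eigenvalue of a square.

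The corresponding question for Robin Laplacians was treated by Khalile, Ourmières-Bonafos and Pankrashkin [KOP], see also [P], and for $\delta$-interactions by Benhellal, Körner and Pankrashkin [BKP]. They obtained Dirichlet conditions at the vertices under a non-resonance assumption, which they verified for right and obtuse corners. Their proofs use Neumann bracketing and a separation of variables at the right angle. Neither tool is available for $H_B$. In particular, a Neumann cut across a side creates new corners, and these carry spurious eigenvalues below $\Theta_0B$. Our aim is to find the effective operator in the magnetic case.

### 1.2. Main results

We assume that $\Omega$ is a *curvilinear polygon*: its boundary consists of $M\ge1$ smooth compact arcs $\Gamma_j$ of lengths $l_j$, which meet at $M$ vertices with interior angles $\alpha_j\in(0,2\pi)\setminus\{\pi\}$. Each side is parametrized by arc length, with $\Omega$ on its left. Its curvature is denoted by $\kappa_j$ and is non-negative if $\Omega$ is convex. We put $\kappa_*:=\max_j\max\kappa_j$.

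Let $H^\alpha$ be the magnetic Neumann Laplacian with $B=1$ in an infinite sector $\Sigma_\alpha$ of opening $\alpha$. If $\mathcal N(H)$ is the dimension of the spectral subspace of $H$ for $(-\infty,\Theta_0)$, we define
$$\nu(\alpha):=\mathcal N(H^\alpha),\qquad \nu_+(\alpha):=\lim_{\delta\to0^+}\mathcal N(H^\alpha-\delta e^{-|x|}).$$
Both numbers are finite by Lemma 4.1. We call $\alpha$ *non-resonant* if $\nu_+(\alpha)=\nu(\alpha)$, and we set
$$K:=\sum_j\nu(\alpha_j),\qquad K_+:=\sum_j\nu_+(\alpha_j).$$
The effective operator is
$$L_B:=\bigoplus_{j=1}^M\big(\omega D_j-C_1\sqrt B\,\kappa_j+C_2\kappa_j^2\big),\qquad \omega:=3C_1\sqrt{\Theta_0},$$
where $D_j$ is the Dirichlet Laplacian on $(0,l_j)$ and $C_2$ is the universal constant defined in (2.2). We also write $\Lambda_n:=|E_n(L_B)+C_1\kappa_*\sqrt B|$.

**Theorem 1.1.** *For any curvilinear polygon there are $c,C,B_0>0$ with the following property. If $B\ge B_0$ and $\Lambda_n\le cB$, then*
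$$E_{K+n}(H_B)-r_n\le\Theta_0B+E_n(L_B)\le E_{K_++n}(H_B)+r_n,\qquad r_n:=\frac{C(1+\Lambda_n)^{3/2}}{\sqrt B}.$$
*In particular, if all angles are non-resonant, then*
$$\big|E_{K+n}(H_B)-\Theta_0B-E_n(L_B)\big|\le r_n.$$

For fixed $n$, test functions supported on an interval of length $B^{-1/6}$ give $\Lambda_n=O(B^{1/3})$. Thus $r_n$ is always bounded, and it tends to zero if $\kappa_j'$ vanishes at a point where $\kappa_j=\kappa_*$.

Our second result shows that few angles are resonant.

**Theorem 1.2.**

1. *All $\alpha\in(\pi,2\pi)$ are non-resonant with $\nu(\alpha)=0$.*
2. *All $\alpha\in[\frac\pi2,\pi)$ are non-resonant with $\nu(\alpha)=1$.*
3. *The resonant angles in $(0,\frac\pi2)$ form an infinite sequence tending to $0$.*

Inserting the standard asymptotics of $E_n(L_B)$, we obtain the following explicit formulas.

**Corollary 1.3.** *Assume that $\Omega$ has no acute corners, so that $K$ is the number of convex vertices. Let $n$ be fixed.*

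1. *If all $\kappa_j$ are constant, then*
$$E_{K+n}(H_B)=\Theta_0B-C_1\kappa_*\sqrt B+C_2\kappa_*^2+\omega E_n\Big(\bigoplus_{j:\,\kappa_j=\kappa_*}D_j\Big)+O(B^{-1/2}).$$
*For a square of side $l$ this reads $E_{4+n}(H_B)=\Theta_0B+\omega\pi^2\lceil n/4\rceil^2l^{-2}+O(B^{-1/2})$.*
2. *If $\kappa_*$ is attained only at one end of one side, and the curvature has derivative $\kappa_*'\ne0$ there, then*
$$E_{K+n}(H_B)=\Theta_0B-C_1\kappa_*\sqrt B+a_n\,\omega^{1/3}|C_1\kappa_*'|^{2/3}B^{1/3}+O(B^{1/6}),$$
*where $-a_n$ is the $n$th zero of the Airy function.*

For straight sides we can include the resonant angles. Subsection 4.1 associates with each $\alpha$ a subspace $\mathcal C_\alpha\subset\mathbb C^2$, formed by the amplitudes of the threshold solutions in $\Sigma_\alpha$. Let $\tau$ be the unit tangent to $\partial\Omega$, and let $T_B$ be the operator in $L^2(\partial\Omega)$ with the form
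$$\omega\int_{\partial\Omega}\big|\big(\partial_s-iBA\cdot\tau+i\sqrt{\Theta_0B}\big)g\big|^2ds.$$
Its form domain consists of the $g\in\bigoplus_jH^1(\Gamma_j)$ whose incoming and outgoing values at the $j$th vertex form a pair in $\mathcal C_{\alpha_j}$, for every $j$. At a non-resonant vertex this is the Dirichlet condition. Finally, put $K_0:=\sum_j\dim\ker(H^{\alpha_j}-\Theta_0)$.

**Theorem 1.4.** *Let $\Omega$ be any polygon with straight sides. For each fixed $n$,*
$$E_{K+n}(H_B)=\Theta_0B+E_n\big(T_B\oplus0_{\mathbb C^{K_0}}\big)+o(1)\quad\text{as }B\to\infty.$$

**Remark 1.5.** We do not compute the resonant angles. If a polygon has both curved sides and a resonant angle, Theorem 1.1 locates the eigenvalues only up to a shift of the index by at most $K_+-K$.

### 1.3. Structure of the paper

Section 2 contains the one-dimensional estimates. In Section 3 we compare the magnetic form near the sides with the effective one. Section 4 deals with sectors and proves Theorem 1.2, and Section 5 proves Theorems 1.1 and 1.4.

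The link between threshold solutions and vertex conditions comes from waveguide theory [Po, G] and was brought to corner domains in [KOP, P]. Our correctors are those of the smooth case [FH06]. The identity of Lemma 4.3 is a linear variant of the energy decoupling of Correggi and Rougerie [CR]. The reduction of obtuse angles to the right angle by stretching one variable is taken from [KOP, BKP].

## 2. Preliminaries

### 2.1. Notation

We write $\Theta:=\Theta_0$, $\nabla_A:=\nabla-iA$, $\|u\|_{H^1_A}^2:=\|u\|^2+\|\nabla_Au\|^2$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. Sesquilinear forms are antilinear in the first argument, and $b(u):=b(u,u)$. The constants $c,C>0$, and those hidden in $\lesssim$, do not depend on $n$ or on the parameters $\varepsilon,z$ used below. We fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

We use two standard facts. For real Lipschitz functions with $\sum\chi_i^2=1$ one has the IMS formula
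$$\|\nabla_Au\|^2=\sum\|\nabla_A(\chi_iu)\|^2-\sum\|u\nabla\chi_i\|^2.$$
If $u$ vanishes on the boundary of the domain, then $\|\nabla_Au\|\ge\|u\|$.

### 2.2. The de Gennes operator

Put $\xi:=\sqrt\Theta$ and $y:=t-\xi$. Let $h(p):=-\partial_t^2+(p+y)^2$ in $L^2(\mathbb R_+)$ with the Neumann condition. The following facts can be found in [FH10, Sec. 3.2].

- The lowest eigenvalue of $h(p)$ is simple and analytic in $p$. It tends to $1$ as $p\to-\infty$ and to $\infty$ as $p\to\infty$. Its only minimum is $\Theta$, attained at $p=0$, and this minimum is non-degenerate.
- The normalized ground state $f>0$ of $h(0)$ is of Schwartz class, and the reduced resolvent at $\Theta$ preserves this class.
- One has $C_1=f(0)^2/3$, and the moments $I_n:=\int y^nf^2$ satisfy $I_1=0$, $I_2=\Theta/2$, $I_3=C_1/2$.

We also need the rigorous bounds $0.59<\Theta<0.5902$ from [B12].

For a constant $\beta_0$, let $\beta(t):=\beta_0-t^2/2$ and
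$$h_0:=h(0)-\Theta,\qquad h_1:=\partial_tt\partial_t+ty^2+2y\beta+\Theta t+C_1,\qquad h_2:=(\beta+ty)^2-C_1t.$$
The moments give $\int tf'^2=C_1+\xi\Theta/2$, hence $\langle f,h_1f\rangle=0$. So there are real Schwartz functions $f_1,f_2\perp f$ satisfying the Neumann condition and
$$h_0f_1=-2yf,\qquad h_0f_2=-h_1f.\tag{2.1}$$
In fact $f_1-f'\in\mathbb Rf$, and therefore $\langle f,f+2yf_1\rangle=\xi f(0)^2=\omega$.

By (2.1), the numbers $\langle f,2yf_2+(\beta+ty)f\rangle$ and $\langle f,h_1f_1+(\beta+ty)f\rangle$ are equal. They are affine in $\beta_0$ with slope $\omega$. We choose $\beta_0$ so that they vanish, and define
$$C_2:=\langle f,h_1f_2+h_2f\rangle.\tag{2.2}$$

The rest of this subsection is needed only for Theorem 1.2. Set
$$w:=-f'/f,\qquad\varphi:=w'=w^2-y^2+\Theta,\qquad\psi:=\varphi'/2=w\varphi-y,$$
$$m:=w-y\varphi,\qquad P:=(1-\varphi^2)f^2.$$
The functions $w,\varphi,m$ vanish at $0$, and direct computations give
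$$\begin{gathered}(\varphi f^2)'=-2yf^2,\qquad(\psi f^2)'=-P,\qquad(mf^2)'=2(\Theta-\varphi)f^2,\qquad m'=-2y\psi,\\ m=(1-\varphi^2)w+\varphi\psi,\qquad m^2-\psi^2=(\varphi-\Theta)(1-\varphi^2).\end{gathered}\tag{2.3}$$

**Lemma 2.1.**

1. *For $t>0$ one has $0<\varphi<1$ and $w,\psi,m>0$.*
2. *The measure $d\mu:=C_1^{-1}mf^2dt$ is a probability measure with a log-concave density. Its tail $S(t):=\mu((t,\infty))$ satisfies $S\le P/(2C_1)$, and $\operatorname{Var}_\mu(y^2/2)<0.041$.*
3. *For all $t\ge0$ one has $mf^2\int_0^tP^{-1}\le(1+\sqrt2)/4$.*

*Proof.* (1) By (2.3) and $I_1=0$ we have $\varphi>0$, so $w$ is positive and increasing. Moreover,
$$\varphi''=2(\varphi^2-1)+2w\varphi'.$$
Suppose that $\varphi$ reaches $1$. At the first such point $\varphi'>0$, by uniqueness for this equation. From then on $\varphi''\ge2(\varphi^2-1)$, and $\varphi$ blows up at a finite point, which is impossible. Thus $\varphi<1$ and $w\le t$. It follows that $\psi f^2=\int_t^\infty P>0$, and $m>0$ by (2.3).

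(2) Introduce
$$a:=P^{-1}\int_t^\infty P=\frac{\psi}{1-\varphi^2},\qquad l:=-\frac{P'}{2P}=w+2\varphi a,$$
so that $a'=2la-1$. At a point where $a'\ge0$ we would have $l'>0$ and $a''>0$, so $a$ would increase from there on. However, $P(t+s)\le P(t)e^{-2w(t)s}$ shows that $a\le1/(2w)\to0$. Hence $a'<0$, and in particular
$$2w\psi<1-\varphi^2.\tag{2.4}$$
By (2.3), $(P+w\psi f^2)'=-3mf^2$. Thus $3C_1S=P+w\psi f^2\le\frac32P$ and $S(0)=1$.

Log-concavity follows from $(\log mf^2)'=-2(\varphi-\Theta)/m$ and
$$\Big(\frac{\varphi-\Theta}{m}\Big)'=\frac{2\psi(w-\Theta y)}{m^2}>0,$$
where we used $w>\max(0,y)$.

Integrating the derivative of $y^n\varphi f^2-ny^{n-1}ff'+\binom n2y^{n-2}f^2$ gives
$$(2n+2)I_{n+1}=2n\Theta I_{n-1}+3\tbinom n3I_{n-3}+\tbinom n2(-\xi)^{n-2}f(0)^2.$$
Hence $I_5=\frac{11}{15}\Theta f(0)^2$ and $I_7=(\frac{17}{10}\Theta^2+\frac57)f(0)^2$. For even $n\ge2$, integration by parts yields
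$$\int y^nmf^2=\tfrac12\xi^nf(0)^2+\tfrac n2I_{n-1}-\tfrac2{n+2}I_{n+3}.$$
Therefore $\int y^2d\mu=\frac25\Theta$ and $\int y^4d\mu=\frac27-\frac15\Theta^2$. The variance of $y^2/2$ equals $\frac14(\frac27-\frac9{25}\Theta^2)<0.041$.

(3) We first check that $a(\frac12)<\frac12$. By (2.4), $\psi'<0$, so $\varphi'\le2\xi$ and $w\le\xi t^2$. Inserting this in $\varphi=w^2+2\xi t-t^2$ and integrating, we get
$$w\le\xi t^2-t^3/3+\xi^2t^5/5.$$
As $\xi<0.7683$, at $t=\frac12$ we find successively $w<0.1541$, $\varphi<0.5421$, $\psi<0.352$ and $1-\varphi^2>0.706$. This proves the claim.

Next put $\tilde a:=P\int_0^tP^{-1}$. Then $\tilde a\le t$ and $(a\tilde a)'=a-\tilde a$. We claim that $a\tilde a\le\frac14$.

- On $[0,\frac12]$, the maximum of $a\tilde a$ is attained either at $\frac12$ or at a point where $a=\tilde a\le\frac12$. In both cases it is at most $\frac14$.
- For $t>\frac12$, the inequality $a\tilde a>\frac14$ forces $\tilde a>\frac12>a$, hence $(a\tilde a)'<0$.

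Finally, the function $F:=mf^2\int_0^tP^{-1}=a\tilde a\,m/\psi$ satisfies $F(0)=0$ and
$$F'=\frac m{1-\varphi^2}\Big(1-2F\Big(1-\frac{\psi^2}{m^2}\Big)\Big).$$
If $F>(1+\sqrt2)/4$, then $\psi/m<\sqrt2-1$ and $F'<0$. This proves (3). ∎

### 2.3. A Schrödinger operator on an interval

**Lemma 2.2.** *Let $0<z\le1$, and let $L=-\omega\partial_s^2+W$ be a Dirichlet operator on a bounded interval, with $z/2\le W\lesssim\sqrt z$. For $\|h\|=1$ put*
$$g:=L^{-1}h,\qquad G:=|g''|+W|g|+\sqrt z\,|g'|.$$
*Then, uniformly in the interval,*
$$\|g\|+\int G|g|\lesssim z^{-1},\qquad\|g'\|+\int G|g'|\lesssim z^{-1/2},\qquad\|G\|+\|g'\|_\infty\lesssim z^{-1/4}.$$

*Proof.* We have $\|g\|\le2/z$, $\|g'\|^2+\int W|g|^2\lesssim1/z$ and $\omega g''=Wg-h$. So only $\|g'\|_\infty$ and $\int W|g||g'|$ need an argument.

Let $\mathcal K>0$ be the decaying fundamental solution of $-\omega\partial_s^2+z/2$ on $\mathbb R$. It satisfies $|\mathcal K'|\lesssim\sqrt z\,\mathcal K$, $\|\mathcal K\|_{L^1}=2/z$ and $\|\mathcal K\|\lesssim z^{-3/4}$.

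If $h\ge0$, then $g\ge0$. Its extension by zero equals $\mathcal K*(h-\pi_h)$, where the positive measure $\pi_h$ is the sum of $(W-z/2)g\,ds$ and the point masses $\omega|g'|$ at the two ends. Thus $\mathcal K*\pi_h\le\mathcal K*h$ and $|g'|\lesssim\sqrt z\,\mathcal K*h$.

For general $h$ we deduce $|g'|\lesssim\sqrt z\,\mathcal K*|h|$ and $|g|\le L^{-1}|h|$. This bounds $\|g'\|_\infty$ and gives
$$\int(W-z/2)|g||g'|\lesssim\sqrt z\int|h|\,\mathcal K*\pi_{|h|}\le\sqrt z\,\langle|h|,\mathcal K*|h|\rangle\lesssim z^{-1/2}.$$
The remaining term $z\int|g||g'|$ is also $O(z^{-1/2})$. ∎

## 3. Neighborhoods of the sides

### 3.1. Geometric setting and change of variables

We rescale to a unit field and treat two settings together.

- **(P)** The domain is $\Omega_\varepsilon:=\varepsilon^{-1}\Omega$ with small $\varepsilon:=B^{-1/2}$. Here $\sigma:=\varepsilon C_1\kappa_*$ and $C_*\varepsilon^2\le z\le1$, with a large constant $C_*$.
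- **(S)** The domain is $\Sigma_\alpha$, we put $\varepsilon=\sigma=z=0$, and functions have bounded support.

In both cases we consider
$$q(u):=\|\nabla_Au\|^2-\Theta\|u\|^2,\qquad b(u):=q(u)+(\sigma+z)\|u\|^2.$$

Let $d(x)$ be the distance to the set of vertices. On the $j$th side, let $s$ be the arc length, running over an interval $\mathcal I_j$, and let $d_j(s)$ be the distance from $s$ to the ends of $\mathcal I_j$. The curvature $k(s)$ satisfies $k=O(\varepsilon)$ and $k'=O(\varepsilon^2)$. Let $t$ be the inner normal coordinate.

For a small fixed $\delta$, the conditions $0<t\le\delta d_j(s)$ and $\varepsilon^{1/4}t\le1$ define disjoint simply connected regions. In each of them $(s,t)$ are coordinates and $d$ is comparable to $d_j$. We choose there the *tubular gauge*, in which
$$b(v)=\iint\Big(\rho|\partial_tv|^2+\rho^{-1}|(p+y+k\beta)v|^2+\rho\,(C_1k-\Theta+V)|v|^2\Big)ds\,dt.\tag{3.1}$$
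Here $p:=-i\partial_s$, $\rho:=1-tk$ and $V:=\sigma-C_1k+z\ge z$.

Put $W:=V+C_2k^2$. For large $C_*$ we have $V/2\le W\le2V$ and $W\lesssim\sqrt z$. In case (P), let $L$ be the direct sum of the Dirichlet operators $-\omega\partial_s^2+W$ on the intervals $\mathcal I_j$. It is unitarily equivalent to $\varepsilon^2L_B+\sigma+z$.

For a fixed $R_0\ge1$ define
$$\eta_j:=\chi(2\varepsilon^{1/4}t)\,\chi\Big(\frac{2t}{\delta d_j}\Big)\Big(1-\chi\Big(\frac{d_j}{R_0}\Big)\Big),\qquad\chi_j:=\sin\frac{\pi\eta_j}2,\qquad\chi_0:=\cos\Big(\frac\pi2\sum_j\eta_j\Big).$$
Then $\sum_{i\ge0}\chi_i^2=1$. Since $\varepsilon d\lesssim1$, we have
$$|\nabla\chi_i|\lesssim\langle d\rangle^{-1/4},\qquad\langle d_j\rangle\lesssim\langle t\rangle^4\ \text{ wherever }\chi_j(s,t)\ne1\quad(j\ge1).\tag{3.2}$$

For a function $v$ on $\mathcal I_j\times\mathbb R_+$ we write
$$v=fg_v+r_v,\qquad g_v(s):=\int_0^\infty f(t)v(s,t)\,dt.$$
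We use the norms
$$|r|_*^2:=\int_0^\infty\big(|r|^2+|\partial_tr|^2+|(p+y)r|^2\big)dt,\qquad\|r\|_*^2:=\int|r|_*^2\,ds.$$
Given $u$, let $u_i:=\chi_iu$. For $j\ge1$ we write $u_j$ in the tubular gauge and extend it by zero. We set $\Pi u:=(g_{u_j})_{j\ge1}$ and
$$N(u)^2:=\|u_0\|_{H^1_A}^2+\sum_{j\ge1}\Big(\|r_{u_j}\|_*^2+\|g_{u_j}'\|^2+\int W|g_{u_j}|^2ds\Big).$$

### 3.2. Lower bounds

**Lemma 3.1.** *There is $R>0$ such that*
$$\|\langle d\rangle^{-1}u\|+\|\langle d\rangle^{-1}\nabla_Au\|+\Big\|u-\sum_{j\ge1}\chi_jfg_{u_j}\Big\|\lesssim N(u),\tag{3.3}$$
$$b(u)\ge cN(u)^2-C\|u\|^2_{L^2(d<R)}.\tag{3.4}$$
*In case (S) one also has $|q(u)|\lesssim N(u)^2\lesssim\|u\|^2_{H^1_A}$. In case (P),*
$$\big|\|u\|^2-\|\Pi u\|^2\big|\lesssim z^{-1/2}N(u)^2.\tag{3.5}$$

*Proof.* Fix $j\ge1$ and write $v=u_j=fg+r$. Estimate (3.3) follows from $u=\sum\chi_iu_i$ and Hardy's inequality $\|g/d_j\|\le2\|g'\|$. For (3.5), note that
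$$\iint\rho|v|^2-\|g\|^2=O(\|r\|^2+\varepsilon\|g\|^2),\qquad\varepsilon/z\lesssim z^{-1/2}.$$

*The flat form.* Let $q_0$ be the form (3.1) with $k=V=0$. After the Fourier transform in $s$, its fibers are $h(p)-\Theta\ge0$. We claim that
$$q_0(v)\asymp\|g'\|^2+\|r\|_*^2.\tag{3.6}$$
The upper bound follows from $q_0(fg)=\|g'\|^2$.

For the lower bound we argue in each fiber. For small $p$, the form of $h(p)-\Theta$ controls $p^2\|\hat v\|^2$ and the squared distance from $\hat v$ to the ground state space of $h(p)$. That ground state is $f+O(p)$, so the form controls $|p\hat g|^2+\|\hat r\|^2$. For the other $p$ it controls the form of $h(p)+1$, hence the same quantity, because $p\hat g=\int f(p+y)\hat v-\int yf\hat v$. Thus $\|g'\|^2+\|r\|^2\lesssim q_0(v)$. Finally, $q_0(r)\le2q_0(v)+2\|g'\|^2$ gives (3.6).

*The curvature terms.* Write $b(v)=q_0(v)+b_1(v)+\iint\rho V|v|^2$, where $b_1$ is an integral over $\varepsilon^{1/4}t\le1$. On this set $tk$ and $k\beta$ are $O(\sqrt\varepsilon)$. Using the decay of $f$ and $\langle f,h_1f\rangle=0$, we get
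$$|b_1(r)|\lesssim\sqrt\varepsilon\|r\|_*^2,\qquad|b_1(fg,r)|\lesssim\varepsilon(\|g\|+\|g'\|)\|r\|_*,$$
$$|b_1(fg)|\lesssim\varepsilon\|g'\|(\|g\|+\|g'\|)+\varepsilon^2\|g\|^2.$$
Moreover, $\iint\rho V|v|^2\ge\frac12\int V|g|^2$. For large $C_*$ and small $\varepsilon$ it follows that
$$b(v)\ge c\Big(\|r\|_*^2+\|g'\|^2+\int W|g|^2\Big).$$

*The interior part.* The function $u_0$ vanishes on the boundary outside a fixed neighborhood of the vertices. One more IMS localization gives $\|\nabla_Au_0\|^2\ge\|u_0\|^2-C\|u\|^2_{L^2(d<R)}$. As $\Theta<1$, we obtain
$$b(u_0)\ge c\|u_0\|^2_{H^1_A}-C\|u\|^2_{L^2(d<R)}.$$

*The localization error.* By (3.2), the decay of $f$ and Hardy's inequality, the integral of $|u|^2$ over $\{0<\chi_0<1\}$ is $O(N(u)^2)$. Hence
$$\sum_i\|u\nabla\chi_i\|^2\le CR^{-1/2}N(u)^2+C\|u\|^2_{L^2(d<R)},$$
with $C$ independent of $R$. For large $R$, the IMS formula gives (3.4). The upper bounds in case (S) follow from the same formula and (3.6). ∎

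### 3.3. Approximate solutions

In this subsection we are in case (P). For $g=(g_j)\in\bigoplus H^2(\mathcal I_j)$ define
$$\Phi g_j:=fg_j+f_1\,pg_j+f_2\,kg_j,\qquad Jg:=\sum_{j\ge1}\chi_j\Phi g_j.$$

**Lemma 3.2.** *Let $g\in H^2(\mathcal I_j)$, let $G$ be as in Lemma 2.2, and let $v\in H^1$ be supported in $\operatorname{supp}\chi_j$. Put $\varrho_v:=|g_v'|+\varepsilon|g_v|+|r_v|_*$. Then*
$$\big|b(\Phi g,v)-\langle-\omega g''+Wg,g_v\rangle\big|\lesssim\int\big(G\varrho_v+W|g'||g_v|\big)ds.\tag{3.7}$$
*If $k=0$, then $|q(\Phi g,v)+\omega\langle g'',g_v\rangle|\lesssim\int|g''|\varrho_v\,ds$.*

*Proof.* The differential expression of (3.1) is
$$h_0+\big[2yp+kh_1\big]+\big[p^2+(\beta+ty)(pk+kp)+k^2h_2\big]+\rho V+\mathcal R,$$
$$\mathcal R=p\,O(\varepsilon)\,p+p\,O(\varepsilon^2)+O(\varepsilon^2)\,p+O(\varepsilon^3).$$
Here $O(\varepsilon^n)$ denotes a function bounded by $\varepsilon^n$ times a polynomial in $t$. We apply this expression to $\Phi g$, which satisfies the Neumann condition at $t=0$.

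The terms of orders zero and one in $(p,k)$ vanish by (2.1). Those of order two are
$$\begin{aligned}&(f+2yf_1)\,p^2g+\big(2yf_2+(\beta+ty)f\big)\,p(kg)\\&\qquad+\big(h_1f_1+(\beta+ty)f\big)\,kpg+(h_1f_2+h_2f)\,k^2g.\end{aligned}$$
By the choice of $\beta_0$, their sum with $Vfg$ equals $f\cdot(-\omega g''+Wg)+e^\perp$, where $e^\perp(s,\cdot)\perp f$. All remaining terms can be written as $e_0+pe_1$.

Up to factors decaying rapidly in $t$, we have
$$|e^\perp|+|e_1|\lesssim|g''|+\varepsilon|g'|+\varepsilon^2|g|\lesssim G,\qquad|e_0|\lesssim\varepsilon G+W|g'|.$$
We pair $e^\perp$ with $r_v$, $e_1$ with $pv$, and $e_0$ with $v$. This gives (3.7).

If $k=V=0$, then $e_0=0$, and $e^\perp,e_1$ contain only $g''$. This gives the last assertion. ∎

**Proposition 3.3.** *Let $\|h\|=1$ and $g:=L^{-1}h$. For all $u\in H^1(\Omega_\varepsilon)$ and any fixed $R'$,*
$$|b(Jg,u)-\langle h,\Pi u\rangle|\lesssim z^{-1/4}N(u),\tag{3.8}$$
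$$\|\Pi Jg-g\|+\|Jg\|_{H^1_A(d<R')}\lesssim z^{-1/4},\tag{3.9}$$
$$|b(Jg)-\langle h,g\rangle|+\big|\|Jg\|-\|g\|\big|\lesssim z^{-1/2}.\tag{3.10}$$

*Proof.* We have $|g_j|\le d_j\|g'\|_\infty$. Together with (3.2) and Lemma 2.2, this gives the following bound.

$(*)$ On $\{\chi_j\ne1\}$ and on $\{d_j\le CR'\}$, the function $\Phi g_j$ and its first derivatives, multiplied by any fixed power of $\langle d_j\rangle\langle t\rangle$, have $L^2$ norms $O(z^{-1/4})$.

This implies (3.9). It also implies the second estimate in (3.10), since $\|\Phi g-fg\|\lesssim\|g'\|+\varepsilon\|g\|$.

The difference $b(\chi_j\Phi g_j,u)-b(\Phi g_j,u_j)$ consists of terms containing $\nabla\chi_j$. By $(*)$ and (3.3) it is $O(z^{-1/4}N(u))$, and for $u=Jg$ it is $O(z^{-1/2})$. It remains to estimate the right-hand side of (3.7) with $v=u_j$.

For general $u$, it is at most $C(\|G\|+z^{1/4}\|g'\|)N(u)$. This proves (3.8).

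For $u=Jg$ we have $u_j=\chi_j^2\Phi g_j$. By $(*)$, up to functions of $L^2$ norm $O(z^{-1/4})$, we then have $g_{u_j}=g_j$ and $\varrho_{u_j}\lesssim|g_j'|+\varepsilon|g_j|+|g_j''|$. The right-hand side of (3.7) is therefore bounded by a multiple of
$$\int G|g'|+\varepsilon\int G|g|+z^{-1/4}\big(\|G\|+\sqrt z\|g'\|\big)\lesssim z^{-1/2}.$$
With (3.9), this proves (3.10). ∎

## 4. The magnetic Laplacian in an infinite sector

### 4.1. Threshold solutions

We are now in case (S). Let $\mathcal H_\alpha$ be the completion of $C_c^\infty(\overline{\Sigma_\alpha})$ in the norm $N$. By Lemma 3.1, it is a subspace of $H^1_{\rm loc}(\overline{\Sigma_\alpha})$ containing $H^1_A(\Sigma_\alpha)$, and $q$ extends to it continuously. The elements of
$$\mathcal Z_\alpha:=\{Z\in\mathcal H_\alpha:\ q(Z,u)=0\text{ for all }u\in\mathcal H_\alpha\}$$
are called *threshold solutions*.

**Lemma 4.1.** *The numbers $\nu(\alpha)$ and $\nu_+(\alpha)$ are finite. The first is the negative index of $q$ on $\mathcal H_\alpha$, and $\nu_+(\alpha)=\nu(\alpha)+\dim\mathcal Z_\alpha$. There are bounded linear functionals $\ell_i$ on $\mathcal H_\alpha$ such that*
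$$q(u)+\sum_{i=1}^{\nu_+(\alpha)}|\ell_i(u)|^2\ge cN(u)^2.\tag{4.1}$$

*Proof.* By (3.4) and Rellich's theorem, $q$ is represented in $\mathcal H_\alpha$ by a compact perturbation of a positive definite operator. This operator has finitely many non-positive eigenvalues, and the rest of its spectrum is bounded away from $0$.

The form $\int e^{-|x|}|u|^2$ is bounded on $\mathcal H_\alpha$ and positive for $u\ne0$. Subtracting a small multiple of it therefore increases the negative index by exactly $\dim\mathcal Z_\alpha$.

Both negative indices can be computed on the dense subspace $C_c^\infty(\overline{\Sigma_\alpha})$. By the min-max principle they equal $\nu(\alpha)$ and $\nu_+(\alpha)$. For $\ell_i$ we take large multiples of the scalar products with the eigenvectors for the non-positive eigenvalues. ∎

Place the vertex at the origin. The incoming side, labeled $-$, corresponds to $s<0$, and the outgoing side, labeled $+$, to $s>0$. We normalize the tubular gauges so that the function $f(t)$ in either of them has the boundary trace $f(0)e^{-i\xi s}$ in the gauge $A$.

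**Lemma 4.2.** *For $Z\in\mathcal Z_\alpha$ there are $\gamma_\pm(Z)\in\mathbb C$ such that $Z-\sum_\pm\gamma_\pm(Z)\chi_\pm f$ and its magnetic gradient belong to $\langle x\rangle^{-n}L^2$ for every $n$.*

*Proof.* The function $Z$ solves $-\nabla_A^2Z=\Theta Z$, and $\langle x\rangle^{-1}Z\in L^2$. On every disc contained in $\Sigma_\alpha$, the magnetic Dirichlet Laplacian is at least $1>\Theta$. The usual Agmon estimate on such discs shows that $Z$ and $\nabla_AZ$ decay exponentially on $\operatorname{supp}\chi_0$.

Hence $v:=\chi_\pm Z=fg+r$ solves the half-plane problem $q_0(v,\cdot)=F$, where $F$ is a first-order functional with exponentially decaying $L^2$ coefficients. After the Fourier transform in $s$,
$$\hat v(p)=(h(p)-\Theta)^{-1}\hat F(p)\qquad\text{for }p\ne0.$$
Near $p=0$, the right-hand side is $p^{-2}$ times a smooth function. As $p\hat g$ and $\hat r$ are square integrable, they are smooth at $0$.

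For $|p|\ge1$, the resolvent and its $p$-derivatives are uniformly bounded from the dual of the form domain of $h(p)$ to that domain. Thus all $p$-derivatives of $p\hat g$, and of $\hat r$ in the form norm, are square integrable. So $g'$ and $|r|_*$ belong to $\langle s\rangle^{-n}L^2$ for every $n$. The assertion follows with $\gamma_\pm(Z):=\lim_{s\to\pm\infty}g(s)$. ∎

We define
$$\mathcal C_\alpha:=\{(\gamma_-(Z),\gamma_+(Z)):\ Z\in\mathcal Z_\alpha\}.$$
By the lemma, the threshold solutions with $\gamma_-=\gamma_+=0$ are exactly the elements of $\ker(H^\alpha-\Theta)$.

### 4.2. The non-resonance condition

In this subsection $t:=\operatorname{dist}(x,\partial\Sigma_\alpha)$ throughout the sector. We put $n=(n_1,n_2):=\nabla t$ and $\tau:=(n_2,-n_1)$. The functions of Subsection 2.2 are evaluated at $t$. Define
$$X:=(\tau\cdot\nabla_A-iy)u,\qquad Y:=(n\cdot\nabla_A+w)u,$$
$$Q:=|X|^2+|Y|^2+2\varphi\operatorname{Im}(\overline YX)\ge(1-\varphi^2)\max\big(|X|^2,|Y|^2\big).$$

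**Lemma 4.3.** *For $u\in C_c^\infty(\overline{\Sigma_\alpha})$ one has*
$$q(u)=\int Q\,dx-\int\nabla t\cdot\nabla(m|u|^2)\,dx.$$

*Proof.* Let $\mathbf j:=\operatorname{Im}(\bar u\nabla_Au)$. Then
$$\operatorname{curl}\mathbf j=2\operatorname{Im}\big(\overline{\tau\cdot\nabla_Au}\;n\cdot\nabla_Au\big)-|u|^2.$$
Expanding $Q$ and using (2.3), we find almost everywhere
$$Q=|\nabla_Au|^2-\varphi\operatorname{curl}\mathbf j+\varphi'\,\tau\cdot\mathbf j+m\,n\cdot\nabla|u|^2+(m'-\Theta)|u|^2.$$
The function $\varphi(t)$ is Lipschitz and vanishes on the boundary. Hence $\int\varphi\operatorname{curl}\mathbf j=\int\varphi'\,\tau\cdot\mathbf j$, and the identity follows. ∎

*Proof of Theorem 1.2(1).* For $\alpha>\pi$, let $\mathcal F$ be the sector of opening $\alpha-\pi$ consisting of the points whose nearest boundary point is the vertex. The field $\nabla t$ is continuous, with $\Delta t=1/|x|$ in $\mathcal F$ and $\Delta t=0$ elsewhere. As $m(0)=0$, Lemma 4.3 gives
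$$q(u)=\int Q\,dx+\int_{\mathcal F}\frac{m}{|x|}|u|^2dx.$$
By Fatou's lemma, the inequality "$\ge$" extends to $\mathcal H_\alpha$.

If $q(u)\le0$, then $X=Y=0$, so $|u|/f$ is constant. Since also $u=0$ in $\mathcal F$, we get $u=0$. By Lemma 4.1, $\nu_+(\alpha)=0$. ∎

For convex sectors we need a Poincaré inequality for traces on the bisector.

**Lemma 4.4.** *Let $v$ be a smooth function with bounded support on $\{0\le t\le s\}$, and let $U(t):=v(t,t)$. Then*
$$C_1\operatorname{Var}_\mu(U)\le0.95\,\mathcal E(v),\qquad\mathcal E(v):=\iint_{0<t<s}P(t)\Big(S(t)|\partial_sv|^2+\big(1-S(t)\big)|\partial_tv|^2\Big)ds\,dt.$$

*Proof.* Let $\mathcal E_1$ and $\mathcal E_2$ be the two parts of $\mathcal E(v)$. We have
$$\operatorname{Var}_\mu(U)=\iint_{t<s}|U(s)-U(t)|^2d\mu(s)\,d\mu(t),$$
and we split
$$U(s)-U(t)=\big[v(s,t)-v(t,t)\big]+\big[v(s,s)-v(s,t)\big].$$

*First bracket.* Let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$. For $\lambda>0$ and $F(0)=0$ one has
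$$\int_0^\infty|F|^2\lambda e^{-\lambda x}dx\le\frac4{j_0^2\lambda}\int_0^\infty|F'|^2dx,$$
since $J_0(j_0e^{-\lambda x/2})$ is a positive solution of the associated equation.

By log-concavity, $S(t+x)\le S(t)e^{-\lambda x}$ with $\lambda:=|S'(t)|/S(t)$. We apply the last inequality to the non-decreasing function $F(x):=\int_t^{t+x}|\partial_sv(s,t)|\,ds$ and obtain
$$\int_t^\infty|v(s,t)-v(t,t)|^2d\mu(s)\le\frac{4S(t)^2}{j_0^2|S'(t)|}\int_t^\infty|\partial_sv|^2ds.$$
Now integrate against $d\mu(t)=|S'(t)|dt$ and use $S\le P/(2C_1)$. The squared norm of the first bracket is at most $2\mathcal E_1/(j_0^2C_1)$.

*Second bracket.* By the Cauchy–Schwarz inequality and Fubini's theorem,
$$\int_0^s|v(s,s)-v(s,t)|^2d\mu(t)\le\Big(\int_0^sP^{-1}\Big)\int_0^sP(1-S)|\partial_tv|^2dt.$$
By Lemma 2.1(3), the squared norm of the second bracket is at most $(1+\sqrt2)\mathcal E_2/(4C_1)$.

The triangle and Cauchy–Schwarz inequalities give
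$$C_1\operatorname{Var}_\mu(U)\le\Big(\frac2{j_0^2}+\frac{1+\sqrt2}4\Big)(\mathcal E_1+\mathcal E_2).$$
The constant is less than $0.346+0.604=0.95$. ∎

*Proof of Theorem 1.2(2).* Let $c_\alpha:=\cot(\alpha/2)\in(0,1]$ and $u\in C_c^\infty(\overline{\Sigma_\alpha})$. The bisector divides $\Sigma_\alpha$ into the two halves $\{\pm s>c_\alpha t\}$.

In each half, write $u=e^{i\vartheta_\pm}fv_\pm$ with $\nabla\vartheta_\pm=A+y\tau$. Then $|X|=f|\partial_sv_\pm|$ and $|Y|=f|\partial_tv_\pm|$.

Along the bisector the tangential component of $A$ vanishes, so $d\vartheta_\pm/dt=\pm c_\alpha y$. We choose the additive constants so that, on the bisector,
$$\vartheta_\pm=\pm\vartheta,\qquad\vartheta:=\frac{c_\alpha}2\Big(y^2-\int y^2d\mu\Big).$$
(This phase also appears in the trial functions of [KS].) If $U(t)$ is the trace of $u/f$ on the bisector, then $v_\pm$ has the trace $e^{\mp i\vartheta}U$.

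We integrate by parts in each half in Lemma 4.3 and get
$$q(u)=\int Q\,dx-2c_\alpha C_1\|U\|^2_{L^2(\mu)}.$$
Moreover, $Q\ge P\big(S|\partial_sv_\pm|^2+(1-S)|\partial_tv_\pm|^2\big)$. Put $\tilde v_\pm(s,t):=v_\pm(\pm c_\alpha s,t)$ and $\mathcal E:=\mathcal E(\tilde v_+)+\mathcal E(\tilde v_-)$. Since $c_\alpha\le1$,
$$q(u)\ge c_\alpha\big(\mathcal E-2C_1\|U\|^2_{L^2(\mu)}\big).\tag{4.2}$$

Let $\ell(u):=\int U\cos\vartheta\,d\mu$. By (3.3) and the trace theorem, $\ell$ is bounded on $\mathcal H_\alpha$. Lemma 2.1(2) gives $\int\sin^2\vartheta\,d\mu<0.041$, so
$$\begin{aligned}\sum_\pm\operatorname{Var}_\mu(e^{\mp i\vartheta}U)&=2\|U\|_{L^2(\mu)}^2-2|\ell(u)|^2-2\Big|\int U\sin\vartheta\,d\mu\Big|^2\\&\ge2\cdot0.959\,\|U\|_{L^2(\mu)}^2-2|\ell(u)|^2.\end{aligned}$$
Lemma 4.4 now yields
$$2C_1\|U\|_{L^2(\mu)}^2\le\frac{0.95}{0.959}\,\mathcal E+C|\ell(u)|^2.$$
Together with (4.2), this gives
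$$q(u)+C|\ell(u)|^2\ge c\big(\mathcal E+\|U\|^2_{L^2(\mu)}\big).$$

By Fatou's lemma this inequality extends to $\mathcal H_\alpha$. Its right-hand side vanishes only for $u=0$. Thus $q$ is positive on $\ker\ell\setminus\{0\}$, and $\nu_+(\alpha)\le1$ by Lemma 4.1. On the other hand, $\nu(\alpha)\ge1$ for all $\alpha<\pi$ by [KS, Thm. 1.1]. ∎

*Proof of Theorem 1.2(3).* Fix $\alpha_0\in(0,\pi)$ and write $\Sigma_{\alpha_0}=\{0<\theta<\alpha_0\}$ in polar coordinates $(r,\theta)$. Take a smooth function $\eta$ equal to $0$ for $\theta\le\alpha_0/3$ and to $1$ for $\theta\ge2\alpha_0/3$. For $\alpha$ near $\alpha_0$ consider the map
$$(r,\theta)\mapsto\big(r\,\Psi_\alpha'(\theta)^{-1/2},\ \Psi_\alpha(\theta)\big),\qquad\Psi_\alpha(\theta):=\theta+(\alpha-\alpha_0)\eta(\theta).$$
It sends $\Sigma_{\alpha_0}$ onto $\Sigma_\alpha$ and preserves both the area and the potential $r^2d\theta/2$. Outside the middle third of the sector it is a rotation.

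The form $q$ of $\Sigma_\alpha$ is thus transformed into
$$q(u)+\int\langle\nabla_Au,\mathcal M_\alpha\nabla_Au\rangle\,dx$$
on $\Sigma_{\alpha_0}$. The bounded matrix function $\mathcal M_\alpha$ is supported in the middle third, is analytic in $\alpha$, and vanishes for $\alpha=\alpha_0$. If $\delta$ is small, then $\chi_0=1$ on its support. So we obtain an analytic family of bounded Fredholm forms on $\mathcal H_{\alpha_0}$.

By the argument of Lemma 4.1, these forms have negative index $\nu(\alpha)$, and they are degenerate exactly when $\alpha$ is resonant. By the analytic Fredholm theorem, either all angles near $\alpha_0$ are resonant, or no angle near $\alpha_0$ is resonant except possibly $\alpha_0$ itself. As $(0,\pi)$ is connected, part (2) excludes the first alternative. Hence the resonant angles have no accumulation point in $(0,\pi)$, and $\nu$ is locally constant away from them.

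It remains to see that $\nu(\alpha)\to\infty$ as $\alpha\to0$. We use the gauge $-r\theta\,dr$ with $|\theta|<\alpha/2$, as in [B05]. On radial functions, the magnetic form is that of the planar oscillator $-\Delta+\alpha^2r^2/12$. Its radial eigenvalues are $(2n-1)\alpha/\sqrt3$, and the min-max principle gives the claim. ∎

## 5. The magnetic Laplacian in a polygon

### 5.1. Neighborhoods of the corners

We return to case (P). Put a vertex of $\Omega$ at the origin. Let $\mathbf x_1,\mathbf x_2$ be arc-length parametrizations of the adjacent sides, starting at the origin and extended smoothly beyond it. The map
$$x_1\mathbf x_1'(0)+x_2\mathbf x_2'(0)\mapsto\mathbf x_1(x_1)+\mathbf x_2(x_2)$$
is a local diffeomorphism from the tangent sector to $\Omega$, with derivative equal to the identity at $0$.

After rescaling and a gauge change, it identifies any fixed neighborhood of the vertex in $\Omega_\varepsilon$ with a part of $\Sigma_{\alpha_j}$. The squared $L^2$ norms agree up to a factor $1+O(\varepsilon)$, and the forms $q$ agree up to $O(\varepsilon)\|u\|^2_{H^1_A}$.

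We apply this first to $\nu(\alpha_j)$-dimensional spaces of compactly supported functions on which the form of the sector is negative. This produces a space $\mathcal X\subset H^1(\Omega_\varepsilon)$ with
$$\dim\mathcal X=K,\qquad q(u)\le-c\|u\|^2\quad\text{for }u\in\mathcal X.\tag{5.1}$$
We fix $R_0$ so large that the $\chi_j$ with $j\ge1$ vanish on the supports of these functions.

**Lemma 5.1.** *There are $R'>0$ and linear functionals $\ell_1,\dots,\ell_{K_+}$ with $|\ell_i(u)|\lesssim\|u\|_{H^1_A(d<R')}$ such that, for small $\varepsilon$,*
$$b(u)+\sum_i|\ell_i(u)|^2\ge cN(u)^2,\qquad u\in H^1(\Omega_\varepsilon).$$

*Proof.* Let $R$ be as in (3.4), and let $\eta>0$. With cut-offs depending on $\log d$, we can find $R'$ and a partition $\zeta_0^2+\zeta_1^2=1$ such that

- $\zeta_1=1$ for $d\le R$ and $\zeta_1=0$ for $d\ge R'$;
- $|\nabla\zeta_i|\le\eta\langle d\rangle^{-1}$.

By (3.4), $b(\zeta_0u)\ge0$. The IMS formula and (3.3) therefore give
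$$b(u)\ge b(\zeta_1u)-C\eta^2N(u)^2.$$
We transplant $\zeta_1u$ to the sectors and apply (4.1) and (3.3) there. With the resulting functionals,
$$b(u)+\sum_i|\ell_i(u)|^2\ge c\|u\|^2_{L^2(d<R)}-(C\eta^2+C_{R'}\varepsilon)N(u)^2,$$
where $c$ and $C$ do not depend on $\eta$. Add a small fixed multiple of (3.4), and then choose first $\eta$ and then $\varepsilon$ small. ∎

Let $\mathcal Y:=\bigcap_i\ker\ell_i$. Its codimension is at most $K_+$.

### 5.2. Asymptotics of side-induced eigenvalues

**Lemma 5.2.** *For all $u\in\mathcal Y$ and $h\in\bigoplus L^2(\mathcal I_j)$,*
$$b(u)\ge2\operatorname{Re}\langle h,\Pi u\rangle-\langle h,L^{-1}h\rangle-Cz^{-1/2}\|h\|^2.$$

*Proof.* By homogeneity we may assume $\|h\|=1$. Put $g:=L^{-1}h$ and $v:=u-Jg$. Then
$$\begin{aligned}b(u)-2\operatorname{Re}\langle h,\Pi u\rangle={}&b(Jg)-2\operatorname{Re}\langle h,\Pi Jg\rangle\\&+2\operatorname{Re}\big(b(Jg,v)-\langle h,\Pi v\rangle\big)+b(v).\end{aligned}$$
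By (3.9) and (3.10), the first line on the right equals $-\langle h,g\rangle+O(z^{-1/2})$.

We have $\ell_i(v)=-\ell_i(Jg)=O(z^{-1/4})$. By (3.8) and Lemma 5.1, the second line is at least
$$cN(v)^2-Cz^{-1/4}N(v)-Cz^{-1/2}\ge-C'z^{-1/2}.\qquad∎$$

*Proof of Theorem 1.1.* Choose $z:=\varepsilon^2(C_*+\Lambda_n)$, which is small if $c$ is small and $B_0$ is large. Then $\lambda:=E_n(L)$ satisfies $z/2\le\lambda\le2z$. The operator $\mathcal B$ of the form $b$ is unitarily equivalent to $\varepsilon^2H_B-\Theta+\sigma+z$. So it suffices to prove that
$$E_{K+n}(\mathcal B)\le\lambda+Cz^{3/2},\qquad E_{K_++n}(\mathcal B)\ge\lambda-Cz^{3/2}.$$

*Upper bound.* Let $g$ belong to the span of the first $n$ eigenfunctions of $L$. Then $\|Lg\|\le2z\|g\|$, and (3.10) gives
$$b(Jg)\le(\lambda+Cz^{3/2})\|g\|^2,\qquad\|Jg\|\ge(1-C\sqrt z)\|g\|.$$
By (5.1), $b$ is negative on $\mathcal X$. The supports of the elements of $\mathcal X$ do not meet that of $Jg$. The min-max principle, applied to the sum of these two spaces, gives the first inequality.

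*Lower bound.* Let $u\in\mathcal Y$ be such that $\Pi u$ is orthogonal to the first $n-1$ eigenfunctions of $L$. These are at most $K_++n-1$ linear conditions. Lemma 5.2 with $h=(\lambda^{-1}+Cz^{-1/2})^{-1}\Pi u$ gives
$$\|\Pi u\|^2\le(\lambda^{-1}+Cz^{-1/2})\,b(u).$$
By (3.5) and Lemma 5.1, the same holds with $\|u\|^2$ on the left and a larger $C$. Hence
$$E_{K_++n}(\mathcal B)\ge\frac{\lambda}{1+Cz^{-1/2}\lambda}\ge\lambda-C'z^{3/2}.\qquad∎$$

### 5.3. Straight sides and arbitrary angles

*Proof of Theorem 1.4.* Here $k=\sigma=0$, and we take $z:=C_*\varepsilon^2$.

In the tubular gauges, the form of $T_B$ becomes $\omega\|g'\|^2$ on $\bigoplus H^1(0,l_j)$, and the vertex conditions acquire unimodular factors depending on $B$. The eigenvalues depend continuously on these factors. By compactness, it suffices to work along a sequence on which the factors converge. Let $T$ be the limit operator and $\lambda:=E_n(T\oplus0_{\mathbb C^{K_0}})$. We must show that $E_{K+n}(H_B)-\Theta B\to\lambda$.

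For a function $g$ on the sides of $\Omega$, put $g^\varepsilon(s):=\sqrt\varepsilon\,g(\varepsilon s)$. Define $\widehat\Pi$ by $(\widehat\Pi u)^\varepsilon=\Pi u$, and let $\mathcal V:=\bigoplus H^1_0(0,l_j)$.

**Step 1: lifting the threshold solutions.** Let $\mathcal Z:=\bigoplus_j\mathcal Z_{\alpha_j}$, with any norm $|\cdot|$. In each summand choose a complement of $\ker(H^{\alpha_j}-\Theta)$. This gives a splitting $Z=Z^0+Z^1$, where $Z^0$ is square integrable and $Z^1$ is determined by its amplitudes. We move these functions to the vertices of $\Omega_\varepsilon$ by rigid motions and gauge changes.

Fix $\delta_1>0$ such that the discs of radius $4\delta_1$ about the vertices of $\Omega$ are disjoint and meet only the adjacent sides. Let $g_Z$ be a smooth function on the sides, linear in $Z$, which within distance $3\delta_1$ of each vertex is constant and equal to the amplitude of $Z$ in the tubular gauge. We choose it to depend on $\varepsilon$ only through the convergent unimodular factors, and we use the same symbol for its limit. The map
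$$(g,Z)\mapsto(g+g_Z,Z^0)$$
is a bijection from $\mathcal V\times\mathcal Z$ onto the form domain of $T\oplus0$.

With $\zeta:=\chi(\varepsilon d/\delta_1)$, define
$$\mathcal J Z:=\zeta\,(Z^0+\sqrt\varepsilon Z^1)+(1-\zeta)Jg_Z^\varepsilon.$$
By Lemma 4.2, the two functions glued here differ by $O(\varepsilon^\infty)$ in $H^1_A$ on $\{0<\zeta<1\}$.

We split a test function as $u=\zeta u+(1-\zeta)u$. For the first part we use $q(Z,\cdot)=0$. For the second we use the last assertion of Lemma 3.2; the terms containing $\nabla\chi_j$ are $O(\varepsilon^\infty)$ there by (3.2). We obtain
$$q(\mathcal JZ,u)=-\omega\varepsilon^2\langle g_Z'',\widehat\Pi u\rangle+O\big(\varepsilon^2|Z^1|+\varepsilon^\infty|Z|\big)N(u).\tag{5.2}$$
Furthermore, $N(\mathcal JZ^0)=O(1)$, $N(\mathcal JZ^1)=O(\sqrt\varepsilon)$, and $\widehat\Pi\mathcal JZ^1\to g_Z$ in $L^2$. Therefore
$$q(\mathcal JZ)=\varepsilon^2\big(\omega\|g_Z'\|^2+o(1)|Z|^2\big).\tag{5.3}$$

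**Step 2: limits of the forms.** Suppose that $N(u_\varepsilon)=O(\varepsilon)$ and $Z_\varepsilon\to Z$. Along a subsequence, $\widehat\Pi u_\varepsilon$ converges to some $g$, weakly in $\mathcal V$ and uniformly. By (3.3), Lemma 4.2, (5.2) and (5.3),
$$\|u_\varepsilon+\mathcal JZ_\varepsilon\|^2\to\|g+g_Z\|^2+\|Z^0\|^2,\tag{5.4}$$
$$\varepsilon^{-2}\big(q(u_\varepsilon+\mathcal JZ_\varepsilon)-q(u_\varepsilon)\big)\to\omega\|(g+g_Z)'\|^2-\omega\|g'\|^2.\tag{5.5}$$
There is no mixed term in (5.4) because $Z^0$ is localized at the vertices, while $\Pi u_\varepsilon=O(\sqrt\varepsilon)$ pointwise.

If in addition $u_\varepsilon\in\mathcal Y$, we apply Lemma 5.2 with $h=Lg_1^\varepsilon$, where $g_1\in\mathcal V\cap H^2$. We let $\varepsilon\to0$ and then $g_1\to g$ in $\mathcal V$. This gives
$$\liminf\varepsilon^{-2}q(u_\varepsilon)\ge\omega\|g'\|^2.\tag{5.6}$$

Conversely, let $g\in\mathcal V\cap H^2$ and $u_\varepsilon:=Jg^\varepsilon$. Then Proposition 3.3 and (3.4) give
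$$N(u_\varepsilon)=O(\varepsilon),\qquad\widehat\Pi u_\varepsilon\to g,\qquad\varepsilon^{-2}q(u_\varepsilon)\to\omega\|g'\|^2.$$

**Step 3: the upper bound.** Let $\eta>0$. By density and Step 2, there is an $n$-dimensional space of functions $v=Jg^\varepsilon+\mathcal JZ$ on which $q(v)\le(\lambda+\eta)\varepsilon^2\|v\|^2$ for small $\varepsilon$.

For $u\in\mathcal X$ we have $q(v,u)=0$, because $v$ coincides with a threshold solution on the support of $u$. Hence $q(u+v)=q(u)+q(v)$. By (5.1), the sum of the two spaces is direct, and
$$q(u+v)\le-c\|u\|^2+(\lambda+\eta)\varepsilon^2\|v\|^2\le(\lambda+2\eta)\varepsilon^2\|u+v\|^2$$
for small $\varepsilon$. Thus $\limsup(E_{K+n}(H_B)-\Theta B)\le\lambda$.

**Step 4: the lower bound.** Consider $v_\varepsilon=u_\varepsilon+\mathcal JZ_\varepsilon$ with $u_\varepsilon\in\mathcal Y$, $\|v_\varepsilon\|\le1$ and $q(v_\varepsilon)\le C\varepsilon^2$. By Lemma 5.1, (5.2) and (5.3),
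$$N(u_\varepsilon)^2\lesssim b(u_\varepsilon)\lesssim\varepsilon^2(1+|Z_\varepsilon|^2)+\varepsilon|Z_\varepsilon|N(u_\varepsilon).$$
So $N(u_\varepsilon)\lesssim\varepsilon(1+|Z_\varepsilon|)$.

We claim that $Z_\varepsilon$ is bounded. Otherwise we divide by $|Z_\varepsilon|$ and use (5.4). This yields $g\in\mathcal V$ and $Z\ne0$ with $g+g_Z=0$ and $Z^0=0$, contrary to the bijectivity in Step 1.

The same argument shows that, for small $\varepsilon$, one has $\mathcal JZ\in\mathcal Y$ only if $Z=0$. Hence $\mathcal Y+\mathcal J\mathcal Z$ has codimension at most $K_+-\dim\mathcal Z=K$.

This space therefore contains $n$ orthonormal functions from the span of the first $K+n$ rescaled eigenfunctions of $H_B$. By Step 3 and the bounds just proved, Step 2 applies to them. Their limits are orthonormal by (5.4). By (5.5) and (5.6), the form of $T\oplus0$ on the span of the limits is at most $\liminf(E_{K+n}(H_B)-\Theta B)$ times the squared norm. The min-max principle shows that this lower limit is at least $\lambda$. ∎
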